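\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{condition}{Condition}[section]
\newtheorem{Def}[condition]{Definition}
\newtheorem{lemma}[condition]{Lemma}
\newtheorem{prop}[condition]{Proposition}
\newtheorem{theorem}[condition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[condition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{Step #1.}}\ }

\title[Sharp regularity of eigenstates]{Sharp regularity of eigenstates in regular Mourre theory}
\author{Claude}
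\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ satisfy a Mourre estimate with conjugate operator $A$ near an eigenvalue, and let $\psi$ be a corresponding eigenstate. M\o ller and Westrich proved that $C^{k+1}(A)$ regularity of $H$ gives $\psi\in\cD(A^k)$. We show that exactly one derivative is lost on the whole Besov scale: $\cC^{s+1,p}(A)$ regularity gives $\psi\in\cH_{s,p}$, for all $s\geq0$ and $1\leq p\leq\infty$. Higher commutators can moreover be replaced by a mapping property of the first one. For every convex subexponential profile, from logarithmic to nearly exponential decay, we bound $\|\one_{A>R}\psi\|$ with the optimal rate and the optimal constant, which is the reciprocal of the Mourre constant. As an application, the reduced resolvent at an embedded eigenvalue has boundary values if $H$ is of class $\cC^{3/2,1}(A)$. This fails for $\cC^{3/2,p}(A)$ with $p>1$.
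\end{abstract}
\maketitle

\section{Introduction and main results}

This paper determines how much regularity with respect to a conjugate operator $A$ a possibly embedded eigenstate $\psi$ inherits from a self-adjoint operator $H$. Cattaneo \cite{Ca} and Cattaneo, Graf and Hunziker \cite{CGH} obtained $\psi\in\cD(A^k)$ from a Mourre estimate and $k+2$ commutators; see \cite{GJ} for a local version. The number of commutators was lowered to $k+1$ by M\o ller and Westrich \cite{MW} and, in the wider setting of singular Mourre theory, by Faupin, M\o ller and Skibsted \cite{FMS1}. By \cite[Ex.~1.4]{FMS1}, $k$ commutators do not suffice. It is also shown in \cite{MW} that factorial bounds on all commutators make $\psi$ an analytic vector. As far as we know, these are still the best abstract results in regular Mourre theory, to which we confine ourselves.

We go beyond them in three directions. The first concerns the scale. The natural classes of Mourre theory are the Besov classes of \cite{ABG}, and the theorems above give no information between one and two commutators. We obtain the optimal result on the whole Besov scale. The second concerns the hypotheses. We show that it is enough for the first commutator to be norm continuous under the group generated by $A$ and to respect weights in $A$. The third concerns the exact decay of $\|\one_{A>R}\psi\|$, for which we find the optimal rate and constant throughout the subexponential range.

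One motivation is the Fermi Golden Rule, whose formulation requires boundary values of the reduced resolvent at the eigenvalue. Their existence was derived from four commutators in \cite{CGH} and from two in \cite{FMS1,FMS2}. We show that the threshold is $\cC^{3/2,1}(A)$.

The proof in \cite{MW} follows Froese and Herbst \cite{FH}. It inserts a regularisation of $A^{2k+1}$ in the virial identity and expands to order $k+1$. We insert only smoothed step functions of $A$, and expand to first order. Bounded functions of $A$ were used in a similar way by Gol\'enia and Jecko \cite{GJ} for the limiting absorption principle, and the use of dyadic shells goes back to Agmon and H\"ormander \cite{AH}. The resulting identity says that no net current crosses any level of $A$. The local part of the current is positive by the Mourre estimate, so it has to be balanced by long jumps. This leads to a renewal inequality, which we treat by the standard arguments for subexponential distributions \cite{FKZ}. Theorem \ref{tail} below is an analogue of Veraverbeke's formula \cite{Ve} for the maximum of a random walk, with the Mourre constant in the role of the drift.

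\subsection{Commutator Calculus}

Let $A$ be self-adjoint on a Hilbert space $\cH$. We write $\one_{A>R}$ etc.\ for its spectral projections, and $\cW_t(X):=e^{itA}Xe^{-itA}$ for $X\in\mathfrak{B}(\cH)$. The following classes are those of \cite{ABG}.

\begin{Def}
An operator $X\in\mathfrak{B}(\cH)$ belongs to $C^k(A)$, respectively $C^k_{\mathrm u}(A)$, if $t\mapsto\cW_t(X)$ is $C^k$ strongly, respectively in norm. Put
\[
\Delta_m(X,t):=\sup_{|t'|\leq t}\|(\cW_{t'}-1)^mX\|.
\]
For $s>0$ and $1\leq p\leq\infty$ we write $X\in\cC^{s,p}(A)$ if $(2^{js}\Delta_m(X,2^{-j}))_{j\geq0}\in\ell^p$ for an integer $m>s$. An unbounded self-adjoint operator is of one of these classes if its resolvent is.
\end{Def}

For $X\in C^1(A)$ we denote by $\ad_A(X)$ the bounded extension of $XA-AX$. Let $Q_0:=\one_{|A|\leq1}$ and $Q_j:=\one_{2^{j-1}<|A|\leq2^j}$ for $j\geq1$. For $s\geq0$ we write $u\in\cH_{s,p}$ if
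\[
\|u\|_{s,p}:=\big\|(2^{js}\|Q_ju\|)_{j\geq0}\big\|_{\ell^p}<\infty.
\]
Thus $\cH_{s,2}=\cD(|A|^s)$. The amplitude with which $X$ moves $A$ by at least $r>0$ is
\begin{equation}\label{eq:E}
E_X(r):=\sup_{y\in\R}\|\one_{A\geq y+r}\,X\,\one_{A\leq y}\|.
\end{equation}
It is nonincreasing in $r$, and Lemma \ref{corners} bounds it in terms of the regularity of $X$.

\begin{condition}\label{cond}
The operators $H,A$ are self-adjoint and $\lambda\in\R$. There are bounded real Borel functions $h,f$ with $h(\lambda)=0$ and $f(\lambda)=1$, such that $T:=h(H)$ and $S:=1-f(H)$ belong to $C^1(A)$ and
\begin{equation}\label{eq:mourre}
i\ad_A(T)\geq C_0-C_1S^2-K,
\end{equation}
where $C_0,C_1>0$ and $K$ is compact and self-adjoint. We set $E:=E_T+E_S$.
\end{condition}

\begin{remark}
This is the setting of \cite[Condition 1.4]{MW}. There $f$ is taken to be a smooth function of $h$, so that $S$ inherits the regularity of $T$. Since $h$ may have zeros other than $\lambda$, we state our assumptions for both operators. The usual Mourre estimate implies Condition \ref{cond}, see Section \ref{secmourre}.
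\end{remark}

\begin{theorem}[Finite regularity]\label{finite}
Assume Condition \ref{cond} and let $H\psi=\lambda\psi$.
\begin{enumerate}
\item Let $s\geq0$ and $1\leq p\leq\infty$. If $T,S\in\cC^{s+1,p}(A)$, then $\psi\in\cH_{s,p}$.
\item Suppose $E(r)=o(1/r)$, as is the case if $T,S\in C^1_{\mathrm u}(A)$. Let $s>0$ and $0\leq t\leq s$, and suppose that
\begin{equation}\label{eq:column}
\sup_{r\geq1}\,r^{-t}\big\||A|^s\one_{|A|>2r}\ad_A(X)\one_{|A|\leq r}\big\|<\infty,\qquad X=T,S.
\end{equation}
Then $\psi\in\cD(|A|^{s'})$ for all $0\leq s'<s$. If $t<s$, then $\psi\in\cD(|A|^s)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $T,S\in C^{k+1}(A)$, $k\geq1$, then $k$ applications of \eqref{eq:sylv} give \eqref{eq:column} with $s=k$ and $t=0$. Hence part (2) contains the regularity statement of \cite[Thm.~1.6]{MW}.
\item If $\ad_A(T)$ and $\ad_A(S)$ preserve $\cD(|A|^s)$, then \eqref{eq:column} holds with $t=s$ by the closed graph theorem. So if $T,S\in C^1_{\mathrm u}(A)$ and their first commutators preserve every $\cD(A^k)$, then $\psi\in\bigcap_k\cD(A^k)$. No second commutator is needed.
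\end{enumerate}
\end{remark}

\begin{Def}
A \emph{profile} is a positive, convex, square integrable function $\varphi\in C^1([0,\infty))$. We put
\[
\Gamma(r):=\|\varphi\|_{L^2(r,\infty)},\qquad g(r):=\|\varphi'\|_{L^2(r,\infty)},
\]
and let $\nu$ be the measure on $[0,\infty)$ with $\nu([r,\infty))=\Gamma(r)$. The profile is \emph{long-tailed} if $\Gamma(R-1)/\Gamma(R)\to1$ as $R\to\infty$. It is \emph{subexponential} if
\begin{equation}\label{eq:subexp}
\lim_{R\to\infty}\frac1{\Gamma(R)}\int_0^R\Gamma(R-r)\,d\nu(r)=\Gamma(0).
\end{equation}
\end{Def}

Equation \eqref{eq:subexp} says that $\nu/\Gamma(0)$ is a subexponential distribution in the usual sense. By the standard criteria \cite[Ch.~3]{FKZ}, this holds if $\varphi(x)$ is for large $x$ one of
\[
x^{-\frac12}(\log x)^{-\frac12-s},\qquad x^{-\frac12-s}(\log x)^b,\qquad x^be^{-ax^\gamma},\qquad e^{-x/\log x},
\]
where $s,a>0$, $b\in\R$ and $0<\gamma<1$.

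\begin{theorem}[Sharp tail bound]\label{tail}
Assume Condition \ref{cond} and let $H\psi=\lambda\psi$. Let $\varphi$ be a subexponential profile with $E(r)=O(g(r))$ as $r\to\infty$. Then
\begin{equation}\label{eq:tail}
\limsup_{R\to\infty}\frac{\|\one_{\pm A>R}\,\psi\|}{\|\varphi\|_{L^2(R,\infty)}}
\leq\frac{\|\psi\|}{C_0}\,\limsup_{r\to\infty}\frac{E_T(r)}{\|\varphi'\|_{L^2(r,\infty)}}.
\end{equation}
\end{theorem}

Note that $C_1$, $S$ and $K$ do not appear in \eqref{eq:tail}.

\begin{theorem}[Optimality]\label{optimal}
Each of the following situations occurs for some $A$, some bounded $H$ satisfying Condition \ref{cond} with $\lambda=0$ and $T=S=H$, and some $\psi\in\ker H$.
\begin{enumerate}
\item Given $s\geq0$, $1\leq p\leq\infty$ and a square summable sequence $c_j\geq0$ with $(2^{js}c_j)\in\ell^p$: $H\in\cC^{s+1,p}(A)$ and $\|Q_j\psi\|=c_j$ for all $j\geq3$.
\item Given $s>0$: $H\in C^1_{\mathrm u}(A)$ and $\ad_A(H)$ preserves $\cD(|A|^s)$, but $\psi\notin\cD(|A|^s)$.
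\item Given $s>0$: $\ad_A(H)$ preserves $\cD(|A|^t)$ for all $t\geq0$, but $\psi\notin\cD(|A|^s)$.
\item Given any profile and $\epsilon>0$: $C_0\geq1-\epsilon$, $\|\psi\|\leq1+\epsilon$, and for some $c>0$ we have $E_H(r)\leq c\,g(r)$ and $\|\one_{A>R}\psi\|=c\,\Gamma(R-1)$ for all $r,R>2$.
\item For a suitable long-tailed profile: $E=O(g)$, but $\|\one_{A>R}\psi\|/\Gamma(R)$ is unbounded.
\end{enumerate}
\end{theorem}

By (1), the space in Theorem \ref{finite}(1) cannot be improved. By (2), the endpoint $s'=s$ in Theorem \ref{finite}(2) fails if $t=s$, and by (3) one cannot replace $C^1_{\mathrm u}(A)$ by $C^1(A)$. By (4), the constant in \eqref{eq:tail} is optimal for each subexponential profile, and \eqref{eq:tail} fails for each profile which is not long-tailed. By (5), being long-tailed is not enough. We do not claim that \eqref{eq:subexp} is necessary for every individual profile.

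\section{Applications}

In this section $H\in C^1(A)$ satisfies a Mourre estimate in the usual form
\begin{equation}\label{eq:usual}
\one_I(H)\,i[H,A]\,\one_I(H)\geq\tilde C_0\one_I(H)-\tilde K,
\end{equation}
where $I\ni\lambda$ is a bounded open interval, $\tilde C_0>0$ and $\tilde K$ is compact. We say that a family $G(z)\in\mathfrak B(\cH)$, $\Im z\neq0$, \emph{has boundary values near $\lambda$} if there is a disc $U$ around $\lambda$ with the following property. For $u,v\in\cH_{1/2,1}$, the function $(u,G(z)v)$ is bounded on $U\setminus\R$ by $C\|u\|_{1/2,1}\|v\|_{1/2,1}$, and it extends continuously to $U\cap\R$ from either side.

We use the limiting absorption principle of \cite[Lemma 7.2.12, Thm.~7.4.1]{ABG}: if $H$ is of class $\cC^{1,1}(A)$, $\sigma(H)\neq\R$, \eqref{eq:usual} holds and $\lambda$ is not an eigenvalue, then $(H-z)^{-1}$ has boundary values near $\lambda$.

\begin{prop}\label{lap}
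Let $H$ be of class $\cC^{3/2,1}(A)$, let $\sigma(H)\neq\R$ and assume \eqref{eq:usual}. Let $P$ be the projection onto $\ker(H-\lambda)$ and $\bar P:=1-P$. Then $(H-z)^{-1}\bar P$ has boundary values near $\lambda$. The statement is false if $\cC^{3/2,1}(A)$ is replaced by $\bigcap_{p>1}\cC^{3/2,p}(A)$.
\end{prop}

\begin{proof}
The counterexample is given in Section \ref{secopt}. For the positive statement let $\lambda=0$. The rank of $P$ is finite by the virial theorem \cite[Cor.~7.2.11]{ABG}, and $\ran P\subseteq\cH_{1/2,1}$ by Theorem \ref{finite}(1) and Section \ref{secmourre}. Following \cite{AHS} we remove the eigenvalue by adding a projection. As $P$ itself may be too rough, we choose $M$ such that $\one_{|A|\leq M}$ is injective on $\ran P$, and let $P'$ be the orthogonal projection onto $\one_{|A|\leq M}\ran P$. Since $(w,\one_{|A|\leq M}w)>0$ for $0\neq w\in\ran P$, the maps $P':\ran P\to\ran P'$ and $P:\ran P'\to\ran P$ are bijective.

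If $(H+P')u=0$, then $PP'u=0$. Hence $P'u=0$, so $u\in\ran P$ and $u=0$. The operator $P'$ has finite rank and lies in $C^\infty(A)$. Therefore $H+P'$ is of class $\cC^{1,1}(A)$, has a spectral gap and satisfies a Mourre estimate near $0$ \cite[Thm.~7.2.9]{ABG}. Thus $G(z):=(H+P'-z)^{-1}$ has boundary values near $0$.

Let $v=\bar Pv$ and $u=(H-z)^{-1}v$, and write $P'u=P'w$ with $w\in\ran P$. Since $P'w=(H+P'-z)w+zw$, we have $u=Gv+GP'w=Gv+(1+zG)w$. Now $Pu=0$ and $PGP$ is bounded near $0$. For small $z$ we can therefore solve for $w$, and find
\[
(H-z)^{-1}\bar P=\big(G-(1+zG)(1+zPGP)^{-1}PG\big)\bar P.
\]
Every term has boundary values, because $\ran P$ is a finite dimensional subspace of $\cH_{1/2,1}$.
\end{proof}

In particular, the limit in the Fermi Golden Rule exists for every perturbation $W$ with $W\psi\in\cH_{1/2,1}$. The spectral gap enters only through the quoted limiting absorption principle, from which Kruse \cite{Kr} has recently removed it.

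\subsection*{Examples}
\paragraph{\emph{1. H\"older and Gevrey classes.}}
Assume Condition \ref{cond}. Let $T,S\in\cC^{s+1,\infty}(A)$ with $s>0$. The profile $(1+x)^{-\frac12-s}$ gives
\[
\limsup_{R\to\infty}R^s\|\one_{\pm A>R}\psi\|\leq\frac{2\sqrt{1+1/s}}{2s+1}\,\frac{\|\psi\|}{C_0}\,\limsup_{r\to\infty}r^{s+1}E_T(r).
\]
Next let $\|\ad_A^k(X)\|\leq C^{k+1}k!^{1/\gamma}$ for $X=T,S$ and all $k$, where $0<\gamma<1$. By Lemma \ref{corners}(2) there are $a,c>0$ with $E_X(r)\leq ce^{-ar^\gamma}$. For any such $a,c$, a profile equal to $x^{(1-\gamma)/2}e^{-ax^\gamma}$ for large $x$ gives
\[
\|\one_{\pm A>R}\psi\|\leq(1+o(1))\,\frac{c\,\|\psi\|}{C_0\,a\gamma}\,R^{1-\gamma}e^{-aR^\gamma}.
\]
So $\psi$ is a Gevrey vector, with no loss in the exponent $a$.

\smallskip
\paragraph{\emph{2. The Spin-Boson Model.}}
Consider the massive model of \cite[Sect.~2]{MW}, with dispersion $\omega(k)=\sqrt{k^2+m^2}$ and a general form factor $v$. Let $A=d\Gamma(\alpha)$ be the second quantisation of $\alpha=\frac i2(\nabla\omega\cdot\nabla_k+\nabla_k\cdot\nabla\omega)$. For $v\in\cD(\alpha)$, the estimate \eqref{eq:usual} holds away from thresholds \cite{DG}. Conjugation by $e^{itA}$ replaces $v$ by $e^{it\alpha}v$, and adds to $\omega$ a function which depends smoothly on $t$ in $L^\infty$. The number operator is $H$-bounded, so the conjugated resolvent has in norm the Besov regularity of $t\mapsto e^{it\alpha}v$. Hence $v\in\cD(|\alpha|^{s+1})$ implies that $H$ is of class $\cC^{s+1,2}(A)$, and all non-threshold eigenstates then lie in $\cD(|A|^s)$. This holds for every real $s>0$.

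\section{Preliminaries}

The first part of the next lemma is a form of Jackson's inequality.

\begin{lemma}\label{corners}
Let $X\in\mathfrak B(\cH)$ and $r>0$.
\begin{enumerate}
\item For each $m\geq1$ we have $E_X(r)\leq C(m)\Delta_m(X,1/r)$. In particular, $(2^{js}E_X(2^j))_j\in\ell^p$ if $X\in\cC^{s,p}(A)$, and $E_X(r)=o(1/r)$ if $X\in C^1_{\mathrm u}(A)$.
\item If $X\in C^1(A)$, then $E_X(r)\leq r^{-1}E_{\ad_A(X)}(r)$, and for $s\geq0$
\begin{equation}\label{eq:sylv}
\big\||A|^{s+1}\one_{|A|>2r}X\one_{|A|\leq r}\big\|\leq2\big\||A|^s\one_{|A|>2r}\ad_A(X)\one_{|A|\leq r}\big\|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\one_{A\geq y+r}X\one_{A\leq y}$. The function $e^{-irt}\cW_t(Y)$ has a bounded analytic extension to $\Im t>0$, so $t\mapsto\cW_t(Y)$ contains only frequencies $\geq r$. Let $\theta$ be a Schwartz function with integral $1$ and Fourier transform supported in $(-1,1)$. Then $\int\theta(t)\cW_{kt/r}(Y)\,dt=0$ for $k\geq1$, and hence $Y=\int\theta(t)(1-\cW_{t/r})^mY\,dt$. Since
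\[
\|(1-\cW_{t/r})^mY\|\leq\Delta_m(X,|t|/r)\leq(1+|t|)^m\Delta_m(X,1/r),
\]
the bound in (1) follows. For $X\in C^1_{\mathrm u}(A)$ use $\Delta_2(X,t)\leq t\Delta_1(\ad_A(X),t)=o(t)$.

The first claim in (2) follows from $Y=-\int_0^\infty e^{-tA}\ad_A(Y)e^{tA}\,dt$, where the integrand has norm at most $e^{-tr}\|\ad_A(Y)\|$. For the second, let $Y=\one_{|A|>2r}X\one_{|A|\leq r}$. Iterating $Y=A^{-1}YA-A^{-1}\ad_A(Y)$ gives $Y=-\sum_{n\geq0}A^{-n-1}\ad_A(Y)A^n$. Each factor $A^{-1}$ contributes $1/(2r)$ and each factor $A$ contributes $r$, which proves \eqref{eq:sylv}.
\end{proof}

For the rest of this section we assume Condition \ref{cond}, $E(r)=o(1/r)$ and $H\psi=\lambda\psi$. Thus $T\psi=S\psi=0$. The substitution $(A,T)\to(-A,-T)$ preserves \eqref{eq:mourre}, $E_T$ and $E_S$, so it suffices to study large positive values of $A$.

Fix a real $\zeta\in C_c^\infty((1,8))$, and put $\Theta(t):=\int_{-\infty}^t\zeta^2$ and $\Theta_\infty:=\int\zeta^2$. For $R\geq0$ and $x>0$ let
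\[
A_x:=(A-R)/x,\qquad\zeta_x:=\zeta(A_x),\qquad\Theta_x:=\Theta(A_x),\qquad\Pi:=\one_{\frac12<A_x\leq16}.
\]
We abbreviate $B:=i\ad_A(T)$. All estimates as $x\to\infty$ are uniform in $R\geq0$.

\begin{lemma}\label{local}
$\big\|\Pi\big(x\,i[T,\Theta_x]-\zeta_xB\zeta_x\big)\Pi\big\|\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $F'\in C_c^\infty(\R)$ and write $F'(a)=\int k(t)e^{ita}dt$. For $Y\in C^1(A)$, Duhamel's formula gives
\[
x[Y,F(A_x)]=\int k(t)\int_0^1e^{i\sigma tA_x}\ad_A(Y)e^{i(1-\sigma)tA_x}\,d\sigma\,dt.
\]
Hence, with $Y\in C^2(A)$ in the second bound,
\begin{equation}\label{eq:expand}
\begin{aligned}
\|[Y,F(A_x)]\|&\leq C_Fx^{-1}\|\ad_A(Y)\|,\\
\|x[Y,F(A_x)]-F'(A_x)\ad_A(Y)\|&\leq C_Fx^{-1}\|\ad_A^2(Y)\|.
\end{aligned}
\end{equation}
The compression $T_0:=\Pi T\Pi$ lies in $C^\infty(A)$. Apply the second bound to $T_0$ and $\Theta$, and the first to $\ad_A(T_0)$ and $\zeta$. This shows that the norm in the lemma is at most $Cx^{-1}\|\ad_A^2(T_0)\|$.

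Divide $(R+x/2,R+16x]$ into $n$ consecutive intervals of equal length $d\in[x/n,16x/n]$, with spectral projections $\Pi_j$. If $|j-k|\leq1$, choose $c$ in the closure of both intervals. Then
\[
\ad_A^2(\Pi_jT\Pi_k)=[\Pi_j\ad_A(T)\Pi_k,A-c]
\]
has norm at most $2d\|B\|$. These blocks form three diagonals, so their sum has norm at most $6d\|B\|$. If $|j-k|\geq2$, then $\|\ad_A^2(\Pi_jT\Pi_k)\|\leq(16x)^2E(d)$. Thus
\[
x^{-1}\|\ad_A^2(T_0)\|\leq96\|B\|/n+256\,n^2xE(x/n).
\]
Let $x\to\infty$ and then $n\to\infty$.
\end{proof}

The following inequality is the source of all our regularity estimates.

\begin{prop}\label{flux}
Let $\psi_-:=\one_{A_x\leq\frac12}\psi$ and $\varrho(x):=\|A_x^{-1/2}\one_{A_x>\frac12}\psi\|$. There is a nonincreasing function $\eta(x)\to0$, independent of $R$ and $\psi$, such that for $x\geq1$
\begin{equation}\label{eq:flux}
C_0\|\zeta_x\psi\|^2\leq2x|(T\psi_-,\Theta_x\psi)|+2C_1\|\zeta_xS\psi_-\|^2+\eta(x)\varrho(x)^2.
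\end{equation}
\end{prop}

\begin{proof}
Put $\psi_0:=\Pi\psi$ and $\psi_+:=\one_{A_x>16}\psi$. Then $\|\psi_0\|\leq4\varrho$. Splitting $\psi_+$ into the pieces with $2^k<A_x\leq2^{k+1}$, we find for $X=T,S$
\begin{equation}\label{eq:far}
\|\one_{A_x\leq8}X\psi_+\|\leq\sum_{k\geq4}E(2^{k-1}x)\,2^{(k+1)/2}\varrho=o(1/x)\varrho.
\end{equation}
Since $T\psi=0$, $\Theta_x\psi_-=0$ and $\Theta_x\psi_+=\Theta_\infty\psi_+$, we have
\begin{align*}
0=(\psi,i[T,\Theta_x]\psi)={}&(\psi_0,i[T,\Theta_x]\psi_0)+2\Re\,i(T\psi_-,\Theta_x\psi)\\
&+2\Re\,i\big((\Theta_\infty-\Theta_x)\psi_0,T\psi_+\big).
\end{align*}
The function $\Theta_\infty-\Theta$ vanishes on $[8,\infty)$, so the last term is $o(1/x)\varrho^2$ by \eqref{eq:far}. Lemma \ref{local} now gives
\[
(\zeta_x\psi,B\zeta_x\psi)\leq2x|(T\psi_-,\Theta_x\psi)|+o(1)\varrho^2.
\]
We bound the left-hand side from below by \eqref{eq:mourre}. As $K$ is compact, $\|K\one_{A>x}\|\to0$, so $K$ contributes $o(1)\varrho^2$. Finally, $S\psi=0$ gives
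\[
S\zeta_x\psi=S\zeta_x\psi_0=[S,\zeta_x]\psi_0-\zeta_xS\psi_+-\zeta_xS\psi_-.
\]
The first two terms on the right have norm $O(1/x)\varrho$, by \eqref{eq:expand} and \eqref{eq:far}.
\end{proof}

\section{Finite Regularity of Eigenstates}

Put $a_k:=\|Q_k\psi\|$, $b_0:=b_1:=0$ and
\[
b_k:=2^k\max_{0\leq n\leq k-2}\ \sum_{X=T,S}\|Q_kX\one_{|A|\leq2^n}\psi\|,\qquad k\geq2.
\]
Treating the two signs of $A$ in $Q_k$ separately, we see that
\begin{equation}\label{eq:bk}
\sum_{X=T,S}2^k\|Q_kX\one_{|A|\leq2^{k-2}}\|\leq\epsilon_k:=2^{k+1}E(2^{k-2}),\qquad b_k\leq\epsilon_k\|\psi\|.
\end{equation}

\begin{prop}\label{dyadic}
Assume Condition \ref{cond} and $E(r)=o(1/r)$, and let $H\psi=\lambda\psi$. For every $D\geq1$ there is a constant $C$ such that
\[
\|(w_ja_j)\|_{\ell^p}\leq C\big(\|\psi\|+\|(w_jb_j)\|_{\ell^p}\big)
\]
for $1\leq p\leq\infty$ and all sequences with $w_0=1$ and $w_j\leq w_{j+1}\leq Dw_j$.
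\end{prop}

\begin{proof}
We first estimate a single shell and then sum.

\step1 For $j\geq3$ let
\[
\alpha_j:=\sum_{k\geq j-2}2^{(j-k)/2}a_k,\qquad\beta_j:=\sum_{k\geq j-2}2^{(j-k)/2}b_k.
\]
We use Proposition \ref{flux} with $R=0$, $x=2^{j-2}$, $0\leq\zeta\leq1$ and $\zeta=1$ on $[2,4]$. Write $Q_k^\pm:=Q_k\one_{\pm A>0}$. Then $\|Q_j^+\psi\|\leq\|\zeta_x\psi\|$ and $\varrho(x)\leq C\alpha_j$. The ranges of $\zeta_x$ and $\Theta_x$ lie in that of $\sum_{k\geq j-1}Q_k^+$.

Split $\psi_-=v+v'$, where $v=\one_{|A|\leq2^{j-3}}\psi$ and $v'=\sum_{m\geq j-2}Q_m^-\psi$. By the definition of $b_k$,
\[
x|(Tv,\Theta_x\psi)|\leq C\sum_{k\geq j-1}2^{j-k}b_ka_k\leq C\alpha_j\beta_j,\qquad\|\zeta_xSv\|\leq\beta_j.
\]
For $X=T,S$ and $k,m\geq j-2$ we have, as $j\to\infty$,
\[
\|Q_k^+XQ_m^-\|\leq E(2^{\max(k,m)-1})\leq o(1)\,2^{-(k+m)/2}.
\]
Hence $x|(Tv',\Theta_x\psi)|\leq o(1)\alpha_j^2$ and $\|\zeta_xSv'\|\leq o(1)\alpha_j$. Inserting these bounds in \eqref{eq:flux} gives
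\[
\|Q_j^+\psi\|^2\leq o(1)\alpha_j^2+C\alpha_j\beta_j+C\beta_j^2.
\]
The same holds for $Q_j^-$ by symmetry. So for every $\epsilon>0$ there are $j_0$ and $C_\epsilon$ with
\begin{equation}\label{eq:shell}
a_j\leq\epsilon\alpha_j+C_\epsilon\beta_j,\qquad j\geq j_0.
\end{equation}

\step2 Let $\tilde w_j:=\min(w_j,\Lambda2^{-j/4})$ with $\Lambda\geq1$. Then $(\tilde w_ja_j)\in\ell^1$, and $\tilde w_j\leq2D^22^{(k-j)/4}\tilde w_k$ for $k\geq j-2$. Young's inequality gives $\|\tilde w\alpha\|_{\ell^p}\leq C_D\|\tilde wa\|_{\ell^p}$, and likewise for $\beta$ and $b$. With $\epsilon=1/(2C_D)$ in \eqref{eq:shell} we obtain
\[
\|\tilde wa\|_{\ell^p}\leq j_0D^{j_0}\|\psi\|+\tfrac12\|\tilde wa\|_{\ell^p}+C_\epsilon C_D\|wb\|_{\ell^p}.
\]
Absorb the middle term and let $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
(1) The case $s=0$, $p=\infty$ is trivial. In the other cases Lemma \ref{corners} gives $(2^{ks}\epsilon_k)\in\ell^p$ and $E(r)=o(1/r)$. Apply \eqref{eq:bk} and Proposition \ref{dyadic} with $w_j=2^{js}$.

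(2) Let $b_{km}:=2^k\sum_{X=T,S}\|Q_kXQ_m\psi\|$ for $m\leq k-2$, so that $b_k\leq\sum_{m\leq k-2}b_{km}$. By \eqref{eq:column} and \eqref{eq:sylv} with $r=2^m$,
\begin{equation}\label{eq:col2}
\Big(\sum_{k\geq m+2}(2^{ks}b_{km})^2\Big)^{1/2}\leq C2^{mt}a_m.
\end{equation}
Together with \eqref{eq:bk} and $t\leq s$, this yields $b_{km}\leq\min(\epsilon_k,C2^{-s(k-m)})\,a_m$.

Let $0\leq s'<s$ and $w_j:=\min(2^{js'},\Lambda)$ with $\Lambda\geq1$. Then $\|wa\|_{\ell^\infty}<\infty$ and
\[
w_kb_k\leq\|wa\|_{\ell^\infty}\sum_{n\geq2}2^{s'n}\min(\epsilon_k,C2^{-sn}).
\]
The sum does not depend on $\Lambda$, and it tends to $0$ as $k\to\infty$ because $\epsilon_k\to0$. In Proposition \ref{dyadic} with $p=\infty$ we can therefore absorb all terms $w_kb_k$ beyond a fixed index. The remaining ones are bounded by \eqref{eq:bk}. Letting $\Lambda\to\infty$ we get $\psi\in\cH_{s',\infty}$ for all $s'<s$, which is the first claim.

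If $t<s$, it follows that $\sum_m2^{mt}a_m<\infty$. By \eqref{eq:col2} and Minkowski's inequality, $(2^{ks}b_k)\in\ell^2$. Proposition \ref{dyadic} then gives $\psi\in\cD(|A|^s)$.
\end{proof}

\section{Tails of Eigenstates}

In this section we assume Condition \ref{cond}, $H\psi=\lambda\psi$ and $E=O(g)$ for a profile $\varphi$. Subexponentiality is used only in the proof of Theorem \ref{tail} itself. By symmetry it suffices to estimate
\[
\tau(y):=\|\one_{A>y}\psi\|,\qquad y\in\R.
\]
A profile decreases to $0$, and $|\varphi'|$ is positive and nonincreasing. Hence $y|\varphi'(y+r)|\leq2\varphi(r+y/2)$, and
\begin{equation}\label{eq:convex}
\int_\ell^\infty y^2\varphi'(y+r)^2\,dy\leq8\,\Gamma(r+\ell/2)^2,\qquad r,\ell\geq0.
\end{equation}
In particular $\int_0^\infty2rg(r)^2dr=\int_0^\infty y^2\varphi'(y)^2dy<\infty$. Therefore $\int_1^\infty rE(r)^2dr<\infty$. As $E$ is monotone, $E(r)=o(1/r)$, and Proposition \ref{flux} applies.

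Fix $\kappa\in(1,2]$ and a real $\zeta\in C_c^\infty((1,\kappa))$ with $\int\zeta(t)^2dt/t=1$. For $R\geq0$ and $u\in\cH$ define $d_u(x):=x^{-1/2}\|\zeta_xu\|$. For $a>0$, the substitution $t=a/y$ gives
\[
\int_x^\infty\zeta(a/y)^2\frac{dy}y=\int_0^{a/x}\zeta(t)^2\frac{dt}t,\qquad
\int_x^\infty\frac ay\,\zeta(a/y)^2\frac{dy}y=\Theta(a/x).
\]
By the spectral theorem,
\begin{gather}
\|\one_{A>R+2x}u\|^2\leq\int_x^\infty d_u^2\,dy\leq\|\one_{A>R+x}u\|^2,\label{eq:dens}\\
|(u,\Theta_x\psi)|\leq\kappa\int_x^\infty d_u\,d_\psi\,dy.\label{eq:theta}
\end{gather}
For $\ell\geq1$ let $\|\cdot\|_\ell$ be the norm of $L^2(\ell,\infty)$, and put
\[
\cM(v):=\sum_{X=T,S}\|y\,d_{Xv}(y)\|_\ell,\qquad\cN(v):=\Big\|\int_x^\infty d_{Tv}(y)\,dy\Big\|_\ell.
\]
Both quantities are countably subadditive in $v$, and $\cN\leq2\cM$ by Hardy's inequality.

\begin{prop}\label{hardy}
Let $\epsilon>0$. For all sufficiently large $\ell$, all $R\geq0$ and $v:=\one_{A\leq R}\psi$,
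\begin{equation}\label{eq:hardy}
\tau(R+2\ell)\leq\frac\kappa{C_0}\,\cN(v)+\epsilon\big(\tau(R)+\cM(v)\big).
\end{equation}
\end{prop}

\begin{proof}
We may assume $\cM(v)<\infty$, so that $d_{Tv}\in L^1(\ell,\infty)$.

\step1 In \eqref{eq:flux} we have $\psi_-=v+v_x$ with $v_x:=\one_{R<A\leq R+x/2}\psi$. For $y\geq x$ and $X=T,S$,
\[
d_{Xv_x}(y)\leq Cy^{-1/2}E(y/2)\,\tau(R).
\]
Divide \eqref{eq:flux} by $C_0x$ and use \eqref{eq:theta}. With $\gamma:=\kappa/C_0$ this gives $d_\psi^2\leq Y^2+\delta^2$, where $Y,\delta\geq0$ are defined by
\begin{align*}
Y(x)^2&:=2\gamma\int_x^\infty d_{Tv}\,d_\psi\,dy,\\
\delta(x)^2&:=C\Big(\tau(R)\int_x^\infty y^{-1/2}E(y/2)\,d_\psi(y)\,dy+d_{Sv}(x)^2\\
&\qquad\qquad+\frac{E(x/2)^2}x\,\tau(R)^2+\frac{\eta(x)\varrho(x)^2}x\Big).
\end{align*}
We integrate the four terms of $\delta^2$ over $(\ell,\infty)$. By Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{eq:dens}, the first gives at most $\tau(R)^2(\int_\ell^\infty yE(y/2)^2dy)^{1/2}$. The second gives at most $\ell^{-2}\cM(v)^2$, and the third $o(1)\tau(R)^2$. The fourth gives at most $2\eta(\ell)\tau(R)^2$, since $\int_0^\infty\varrho(x)^2dx/x=2\tau(R)^2$. So, uniformly in $R$,
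\begin{equation}\label{eq:delta}
\|\delta\|_\ell\leq o(1)\big(\tau(R)+\cM(v)\big),\qquad\ell\to\infty.
\end{equation}

\step2 Let $Z(x):=(2\gamma\int_x^\infty d_{Tv}\,\delta\,dy)^{1/2}$. From $d_\psi\leq Y+\delta$ we get
\[
Y(x)^2\leq Z(x)^2+2\gamma\int_x^\infty d_{Tv}\,Y\,dy.
\]
We solve this by Ou-Iang's variant of Gronwall's argument. Fix $x_0\geq\ell$ and $c>Z(x_0)$, and put $U(x):=c^2+2\gamma\int_x^\infty d_{Tv}Y\,dy$. On $[x_0,\infty)$ we have $Y^2\leq U$, and hence $-(\sqrt U)'\leq\gamma d_{Tv}$. Integrating and letting $c\to Z(x_0)$ gives $Y(x_0)\leq Z(x_0)+\gamma\int_{x_0}^\infty d_{Tv}\,dy$. With \eqref{eq:dens} we conclude that
\[
\tau(R+2\ell)\leq\|d_\psi\|_\ell\leq\gamma\,\cN(v)+\|Z\|_\ell+\|\delta\|_\ell.
\]
Finally, $\|Z\|_\ell^2\leq2\gamma\int_\ell^\infty y\,d_{Tv}\,\delta\,dy\leq2\gamma\,\cM(v)\|\delta\|_\ell$. Now use \eqref{eq:delta}.
\end{proof}

From now on $\ell=2L$.

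\begin{lemma}\label{jumps}
Let $\mu>\limsup_{r\to\infty}E_T(r)/g(r)$. There is a constant $C$ such that the following holds for all large $L$ and all $R\geq0$.
\begin{enumerate}
\item If $v=\one_{A\leq R-r}v$ with $r\geq0$, then
\[
\cM(v)\leq C\,\Gamma(r+L)\|v\|,\qquad\cN(v)\leq\mu\,\Gamma(r)\|v\|.
\]
\item If $v=\one_{A\leq R}v$, then $\cM(v)\leq C\int_L^\infty\|\one_{A>R+L-r}v\|\,d\nu(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\mu_T:=\mu$ and fix $\mu_S>\limsup E_S/g$. Let $L$ be so large that $E_X\leq\mu_Xg$ on $[\ell,\infty)$ for $X=T,S$. Write $\varphi_r(y):=\varphi(y+r)$. By \eqref{eq:dens}, for $x\geq\ell$,
\[
\int_x^\infty d_{Xv}^2\,dy\leq E_X(x+r)^2\|v\|^2\leq\mu_X^2\|v\|^2\int_x^\infty(\varphi_r')^2\,dy.
\]
Superposing these inequalities, we get for every nondecreasing $W\geq0$
\begin{equation}\label{eq:major}
\int_\ell^\infty W\,d_{Xv}^2\,dy\leq\mu_X^2\|v\|^2\int_\ell^\infty W\,(\varphi_r')^2\,dy.
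\end{equation}
The bound on $\cM$ follows from $W(y)=y^2$ and \eqref{eq:convex}.

For $\cN$ we use the Cauchy--Schwarz inequality in the form
\[
\Big(\int_x^\infty d_{Tv}\,dy\Big)^2\leq\varphi_r(x)\int_x^\infty\frac{d_{Tv}^2}{|\varphi_r'|}\,dy.
\]
It gives $\cN(v)^2\leq\int_\ell^\infty Wd_{Tv}^2\,dy$ with $W(y)=|\varphi_r'(y)|^{-1}\int_\ell^y\varphi_r$. This function is nondecreasing by convexity, and $\int_\ell^\infty W(\varphi_r')^2=\int_\ell^\infty\varphi_r^2\leq\Gamma(r)^2$. Now apply \eqref{eq:major}.

(2) Define $L=r_0<r_1<\dots$ by $\Gamma(r_k)=2^{-k}\Gamma(L)$. Then $v=\sum_kv_k$, where
\[
v_k:=\one_{R+L-r_{k+1}<A\leq R+L-r_k}\,v.
\]
By (1), $\cM(v_k)\leq C\Gamma(r_k)\|v_k\|=4C\,\nu([r_{k+1},r_{k+2}))\,\|v_k\|$. For $r\geq r_{k+1}$ we have $\|v_k\|\leq\|\one_{A>R+L-r}v\|$. Summing over $k$ proves the claim.
\end{proof}

Combining Proposition \ref{hardy}, the bound $\cN\leq2\cM$ and Lemma \ref{jumps}(2), we obtain the renewal inequality
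\begin{equation}\label{eq:renewal}
\tau(R+4L)\leq\tfrac14\tau(R)+C_2\int_L^\infty\tau(R+L-r)\,d\nu(r),\qquad R\geq0.
\end{equation}
It holds for all large $L$, with $C_2$ independent of $L$.

\begin{proof}[Proof of Theorem \ref{tail}]
We begin with two standard consequences of \eqref{eq:subexp}. For every fixed $L>0$,
\begin{equation}\label{eq:sub2}
\limsup_{R\to\infty}\frac1{\Gamma(R)}\int_L^R\Gamma(R-r)\,d\nu(r)\leq\Gamma(L),\qquad\lim_{R\to\infty}\frac{\Gamma(R-L)}{\Gamma(R)}=1.
\end{equation}
The first holds because the integral over $[0,L]$ is at least $\Gamma(R)(\Gamma(0)-\Gamma(L))$. The second follows from the first, because the integral over $[L,R]$ is at least $\Gamma(R-L)(\Gamma(L)-\Gamma(R))$. We now establish the rate, and then the constant.

\step1 Let $m(R):=\sup_{0\leq y\leq R}\tau(y)/\Gamma(y)$. Fix $L$ such that \eqref{eq:renewal} holds and $C_2\Gamma(L)\leq\frac18$. Then
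\begin{align*}
\tau(R+4L)\leq{}&m(R)\Big(\tfrac14\Gamma(R)+C_2\int_L^{R+L}\Gamma(R+L-r)\,d\nu(r)\Big)\\
&+C_2\|\psi\|\,\Gamma(R+L).
\end{align*}
By \eqref{eq:sub2} there is an $R_1$ such that $\tau(R+4L)/\Gamma(R+4L)\leq\frac12m(R)+2C_2\|\psi\|$ for $R\geq R_1$. Hence, for all $R$,
\[
m(R)\leq\max\big\{m(R_1+4L),\ \tfrac12m(R)+2C_2\|\psi\|\big\}.
\]
Each $m(R)$ is finite, so $m_\infty:=\sup_Rm(R)<\infty$.

\step2 Let $\epsilon>0$, let $\mu$ be as in Lemma \ref{jumps}, and let $L$ be large. For $R>M>0$ split $\one_{A\leq R}\psi=v_1+v_2$, where $v_1:=\one_{A\leq M}\psi$. By Lemma \ref{jumps}(1),
\[
\cN(v_1)\leq\mu\|\psi\|\,\Gamma(R-M),\qquad\cM(v_1)\leq C\|\psi\|\,\Gamma(R-M).
\]
Since $\|\one_{A>y}v_2\|\leq\min(\tau(y),\tau(M))$, Lemma \ref{jumps}(2) gives
\[
\cM(v_2)\leq Cm_\infty\int_L^{R+L}\Gamma(R+L-r)\,d\nu(r)+C\tau(M)\,\Gamma(R+L).
\]
Insert these bounds and $\cN(v_2)\leq2\cM(v_2)$ in \eqref{eq:hardy}. By \eqref{eq:sub2},
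\begin{align*}
\limsup_{R\to\infty}\frac{\tau(R)}{\Gamma(R)}\leq{}&\frac{\kappa\mu}{C_0}\|\psi\|+\epsilon\big(m_\infty+C\|\psi\|\big)\\
&+C\Big(\frac{2\kappa}{C_0}+\epsilon\Big)\big(m_\infty\Gamma(L)+\tau(M)\big).
\end{align*}
Let $M,L\to\infty$, then $\epsilon\to0$, and finally $\kappa\to1$ and $\mu\to\limsup E_T/g$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:renewal} also recovers the analyticity proved in \cite{MW}. If $\|\ad_A^k(X)\|\leq C^{k+1}k!$ for $X=T,S$, then $E(r)=O(e^{-ar})$ for some $a>0$ by Lemma \ref{corners}(2). Take $\varphi(x)=e^{-ax}$, a large $L$ with $C_2\Gamma(L)\leq\frac14$, and $m(R):=\sup_{y\leq R}e^{by}\tau(y)$. For small $b>0$ and all $R\geq0$,
\[
e^{b(R+4L)}\tau(R+4L)\leq\tfrac14e^{4bL}\Big(1+\frac a{a-b}\Big)m(R)\leq m(R).
\]
By induction $m\leq m(4L)$. The same holds for $-A$, so $e^{i\theta A}\psi$ is analytic in a strip.
\end{remark}

\section{Optimality}\label{secopt}

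As in \cite[Ex.~1.4]{FMS1}, we prescribe the eigenvector and adapt a compact perturbation to it. Let $\cH=L^2(\R)\oplus\mathbb C$, $A=x\oplus0$, $\phi_0=(0,1)$ and $D=-i\,d/dx$. Take an even probability density $\theta\in C_c^\infty((-\frac12,\frac12))$, put $\hat\theta(\xi):=\int e^{-i\xi x}\theta(x)\,dx$, and define
\[
\omega(\xi):=\int_0^\xi\hat\theta(t)^2dt,\qquad H_0:=\omega(D)\oplus0.
\]
The function $\omega$ is odd, bounded and strictly increasing, with bounded derivatives. It satisfies $\omega'(0)=1$ and $|\omega(\xi)|\leq|\xi|$. The quotient $\omega(\xi)/\xi=\int_0^1\hat\theta(t\xi)^2dt$ is the Fourier transform of a probability measure $\rho$ on $[-1,1]$. Hence
\begin{equation}\label{eq:H0}
H_0\phi=-i\,\rho*\phi',\qquad\phi\in H^1(\R).
\end{equation}
For real $\phi$ the number $(\phi,H_0\phi)$ is both real and imaginary, so it vanishes.

We have $H_0\in C^\infty(A)$, and $i\ad_A(H_0)=\omega'(D)\oplus0$ preserves every $\cD(|A|^t)$. For each $C_0<1$ there is a $C_1$ with $\omega'\geq C_0-C_1\omega^2$. Let now $H=H_0+V$, where $V\in C^1(A)$ is compact and self-adjoint. Then $H^2-H_0^2$ is compact. If $\ad_A(V)$ is compact, it follows that $H\in C^1_{\mathrm u}(A)$ and that Condition \ref{cond} holds with $\lambda=0$, $T=S=H$ and any $C_0\in(0,1)$. If instead $\|\ad_A(V)\|\leq\frac12$, it holds with $C_0=\frac14$.

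Fix $0\leq\chi\in C_c^\infty((\frac58,\frac78))$ with $\|\chi\|=1$, and let $\chi_R:=R^{-1/2}\chi(\cdot/R)$. For $R\geq8$, the function $H_0\chi_R$ is supported in $(R/2,R)$ and has norm at most $C/R$. We write $u\vee v:=|u\rangle\langle v|+|v\rangle\langle u|$.

\begin{proof}[Proof of Theorem \ref{optimal}]
For real $\phi\in H^1(\R)$ with $x\phi'\in L^2$, put
\begin{equation}\label{eq:model}
u:=H_0\phi,\qquad V:=-u\vee\phi_0,\qquad\psi:=\phi+\phi_0.
\end{equation}
Then $H\psi=0$. Moreover $u\in\cD(A)$, so $\ad_A(V)$ has finite rank.

(1) Take $\phi=\sum_{j\geq3}c_j\chi_{2^j}$ in \eqref{eq:model}. Then $\|Q_j\psi\|=c_j$ and $\|Q_ju\|\leq C2^{-j}c_j$ for $j\geq3$. For an integer $m>s+1$,
\[
\Delta_m(V,2^{-k})\leq2\sup_{|t|\leq2^{-k}}\|(e^{itA}-1)^mu\|\leq C\sum_{j\geq3}\min(1,2^{j-k})^m\,2^{-j}c_j.
\]
By Young's inequality, $V\in\cC^{s+1,p}(A)$.

(2) and (3). Let $R_0=1$ and $R_n\geq8R_{n-1}$. For $n\geq1$ put $\phi_n:=\chi_{R_n}$ and $q_n:=R_{n-1}/R_n$, and define
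\[
V_n:=q_n^s\,|H_0\phi_n\rangle\langle\phi_{n-1}|,\qquad V:=-\sum_{n\geq1}(V_n+V_n^*),\qquad\psi:=\sum_{n\geq0}R_n^{-s}\phi_n.
\]
Every $H_0\phi_n$ is orthogonal to every $\phi_m$, so $V\psi=-H_0\psi$. Also $\psi\notin\cD(|A|^s)$, since $\||A|^s\phi_n\|\geq(R_n/2)^s$ for $n\geq1$. The $V_n$ map mutually orthogonal spectral subspaces of $A$ into mutually orthogonal ones, and
\[
\|V_n\|\leq C/R_n,\qquad\|\langle A\rangle^t\ad_A(V_n)\langle A\rangle^{-t}\|\leq C(t)\,q_n^{s-t},\quad t\in\R.
\]
Thus $V$ is compact and lies in $C^1(A)$. For $R_n=8^{n^2}$, the operator $\ad_A(V)$ is compact and preserves $\cD(|A|^s)$, which gives (2). For $R_n=\Lambda^n$ with $\Lambda$ large, it has norm at most $\frac12$ and preserves every $\cD(|A|^t)$, which gives (3).

(4) In \eqref{eq:model} let $\phi(x)=c\,\varphi(x+1)$ for $x\geq0$, let $\phi=0$ for $x\leq-1$, and interpolate linearly. By \eqref{eq:convex}, $x\phi'\in L^2$. By \eqref{eq:H0}, $u$ is supported in $[-2,\infty)$, and for $r>2$
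\[
E_H(r)=\|u\|_{L^2(r,\infty)}\leq\|\phi'\|_{L^2(r-1,\infty)}=c\,g(r).
\]
Replace $A$ by $A+2$. This changes neither $E_H$ nor \eqref{eq:mourre}, and gives $\|\one_{A>R}\psi\|=c\,\Gamma(R-1)$ for $R>2$. Finally $\|\psi\|\to1$ as $c\to0$.

(5) Let $y_1\geq16$ and $y_{n+1}\geq4y_n$. Define $\varphi(x):=\exp(-\int_0^x1/l)$, where
\[
l(x):=\min\Big\{\tfrac14(1+x),\ \inf_{n\geq1}\big(n+\dist(x,[\tfrac32y_n,2y_n])\big)\Big\}.
\]
The function $l$ is $1$-Lipschitz, so $\varphi''=\varphi(1+l')/l^2\geq0$. Since $l\leq\frac14(1+x)$ and $l\to\infty$, the function $\varphi$ is a long-tailed profile. As $l\leq n$ on $[\frac32y_n,2y_n]$ and $l=\frac14(1+x)$ on $[3y_{n-1},y_n+3]$, we have for $n\geq2$
\[
\Gamma(2y_n)\leq(1+2y_n)^{1/2}e^{-y_n/(2n)},\qquad g(y_n+2)\geq|\varphi'(y_n+3)|\geq c_ny_n^{-5},
\]
where $c_n>0$ depends only on $y_{n-1}$. Put $\gamma_n:=2^{-n}g(y_n+2)$, and let $y_n$ grow so fast that $\gamma_n^2/\Gamma(2y_n)\to\infty$. With $\chi^y:=\chi(\cdot-y)$ define
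\begin{align*}
V&:=-\sum_n\gamma_n\big((H_0\chi^{y_n})\vee\phi_0+(H_0\chi^{2y_n})\vee\chi^{y_n}\big),\\
\psi&:=\phi_0+\sum_n\big(\gamma_n\chi^{y_n}+\gamma_n^2\chi^{2y_n}\big).
\end{align*}
As before, $H\psi=0$. Since $rg(r)$ is bounded, $\sum_ny_n\gamma_n<\infty$, so $V$ and $\ad_A(V)$ are compact. The $n$th term of $V$ contributes to $E_V(r)$ only if $r<y_n+2$. Hence $E=O(g)$. On the other hand, $\|\one_{A>2y_n}\psi\|\geq\gamma_n^2$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{lap}]
Use the example in (1) with $c_j=2^{-j/2}/j$. Then $H\in\cC^{3/2,p}(A)$ for all $p>1$, and \eqref{eq:usual} holds near $0$. Since $\omega(D)$ is injective, $\psi$ spans $\ker H$. Put $N:=\|\psi\|^2$ and $F(z):=(\phi,(H_0-z)^{-1}\phi)$. Then $(u,(H_0-z)^{-1}u)=z\|\phi\|^2+z^2F(z)$, and the Feshbach formula gives
\[
(\phi_0,(H-z)^{-1}\bar P\phi_0)=-\frac1{z(N+zF(z))}+\frac1{zN}=\frac{F(z)}{N(N+zF(z))}.
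\]
As $\epsilon\to0+$ we have $\epsilon F(i\epsilon)\to0$. However, $|\omega(\xi)|\leq|\xi|$ gives
\[
\Im F(i\epsilon)\geq\Big(\phi,\frac\epsilon{D^2+\epsilon^2}\phi\Big)=\frac12\iint e^{-\epsilon|x-y|}\phi(x)\phi(y)\,dx\,dy\to\infty,
\]
because $\phi\geq0$ and $\int\phi=\sum_{j\geq3}j^{-1}\int\chi=\infty$. So this matrix element of the reduced resolvent is unbounded.
\end{proof}

\section{Localising the Mourre estimate}\label{secmourre}

For completeness we derive Condition \ref{cond} from \eqref{eq:usual}, keeping track of the constant; compare \cite[Sect.~6]{MW} and \cite{GJ}. Let $H\in C^1(A)$. Choose real functions $h\in C_c^\infty(\R)$ and $f\in C_c^\infty(I)$, with $h(t)=t-\lambda$ on $I$ and $f(\lambda)=1$. By \cite[Sect.~6.2]{ABG}, the operators $T$ and $S$ belong to each of the classes $C^k(A)$, $C^k_{\mathrm u}(A)$ and $\cC^{s,p}(A)$ to which $H$ belongs.

The operator $F:=f(H)$ maps $\cD(A)$ into $\cD(A)\cap\cD(H)$, and $TF=(H-\lambda)F$. Hence $Y:=i\ad_A(T)-\tilde C_0$ satisfies $FYF\geq-F\tilde KF$. Since $F=1-S$, we have for every $\epsilon>0$
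\[
Y=FYF+SY+YS-SYS\geq-F\tilde KF-\epsilon-\big(\epsilon^{-1}\|Y\|^2+\|Y\|\big)S^2.
\]
Thus Condition \ref{cond} holds for every $C_0\in(0,\tilde C_0)$, with the same $T$ and $S$. In particular, \eqref{eq:tail} holds with $\tilde C_0$ in place of $C_0$.

\end{document}
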